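\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Global transformation of dynamical systems to second-order form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} We determine when a vector field can be turned into a
second-order differential equation field by a global change of coordinates, no
candidate for the vertical distribution being given. With two or more degrees
of freedom, a vector field on a tangent bundle which is homotopic to a
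second-order field, relative to a neighbourhood of its zeros, is conjugate to
one. Parameters and time dependence are allowed. For autonomous fields with
isolated zeros this leads to an explicit necessary and sufficient condition. In
particular, a generic vector field on $\R^{2n}$, $n\geq2$, is globally of the
form $\ddot x=f(x,\dot x)$.}

\section{Introduction}

A system of $n$ second-order equations $\ddot x=f(x,\dot x)$ on a manifold $Q$
is represented geometrically by the vector field
\[
\Gamma=y^i\frac{\partial}{\partial x^i}+f^i(x,y)\frac{\partial}{\partial y^i}
\]
on the tangent bundle $T(Q)$. A vector field $F$ on a manifold $M$ is said to
be of second-order type if some diffeomorphism $M\to T(Q)$ carries it to such a
field. Near a point where $F\neq0$ there is nothing to decide, since $F$ can be
straightened out. Globally, one has to find a fibration $x:M\to Q$ such that
the velocity $F(x)$ maps every fibre diffeomorphically onto the corresponding
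tangent space. The question is which vector fields admit one.

Mestdag and Crampin \cite{MC}, extending work of Ricardo and Respondek
\cite{RR} on control systems, study this problem when an involutive
distribution $\V$ is supplied along with $F$. Under conditions on $\V+[F,\V]$
they obtain two local normal forms, one autonomous and one time-dependent, both
with parameters \cite[Theorem~1]{MC}. These become global when, among other
things, the leaves of $\V$ are simply connected and complete and are the fibres
of a fibration \cite[Theorem~4]{MC}. The global part builds on the
characterizations of tangent bundles in \cite{CT,DeF}. More recently
Cari\~nena, Clemente-Gallardo, Jover-Galtier and Marmo \cite{CCJM,CCM} have
constructed tangent bundle structures from a vector field together with a
suitable algebra of functions. In all of this work the prospective fibration is
part of the data. One can also realize any first-order system on an invariant
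submanifold of a second-order one (see \cite{Kv}), but that doubles the
dimension.

In this paper we remove the hypothesis that $\V$ is given, and settle the
question of its existence for $n\geq2$ up to a homotopy condition. We show that
a vector field on $T(Q)$ is conjugate to a second-order field as soon as it can
be deformed into one without changing it near its zeros and without creating
new zeros (Theorem~\ref{main}). Up to the choice of the identification of $M$
with $T(Q)$, this condition is also necessary. Nothing is assumed about
completeness, recurrence or behaviour at infinity. The theorem allows parameters
evolving by an arbitrary vector field, and so includes both cases of
\cite{MC}. In the time-dependent case the condition is always satisfied.

For an autonomous field with isolated zeros we make the condition explicit
(Theorem~\ref{isolated}). It involves only the linearizations at the zeros and,
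if $Q$ is compact, the sum of their indices. Thus every vector field on
$\R^{2n}$, $n\geq2$, whose linearization at each zero has simple eigenvalues
and whose zeros are isolated is globally of second-order type. Both theorems
fail for $n=1$. We do not make the homotopy condition explicit for arbitrary
zero sets, and since our coordinates are highly oscillatory we have nothing to
say about special forms of $f$, such as the quadratic ones of \cite{MC}.

The method derives from Gromov's convex integration \cite{Gr,EM}, and we use
corrugations in the form given by Theilli\`ere \cite{Th}. The standard theory
does not apply as it stands, because the unknown is a diffeomorphism and the
condition on the fibres is not local. We therefore work with loops of
diffeomorphisms of the fibre. That averages of such loops should be plentiful
is suggested by the $L^p$ approximation theorem of Brenier and Gangbo
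\cite{BG}.

Section~2 contains the results on loops and two first applications. In
Section~3 we concentrate the failure of $F$ to be second-order into small
disjoint cells, and show how to remove it from them. The global theorem is
proved in Section~4, and the case of isolated zeros is treated in Section~5.
The last section gives examples.

\section{Oscillating coordinate transformations}

Let $Q$ and $T$ be connected manifolds without boundary, with $\dim Q=n\geq2$.
The parameter manifold $T$ may be a point. Put $B=T\times Q$ and
$M=T\times T(Q)$. Let $\pi:M\to B$ be the projection and $N$ the zero section.
A product chart of $B$ induces coordinates $(t,x,y)$ on $M$.

Everything is of class $C^\infty$. All diffeomorphisms of $M$ are understood to
preserve the projection to $T$. All vector fields on $M$ project to a vector
field $\bar F$ on $T$, which stays fixed during homotopies. We call $F(x)-y$
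the \emph{defect} of $F$, and say that $F$ is \emph{second-order} where its
defect vanishes. In this section and the next $\bar F=0$, unless we say
otherwise.

A diffeomorphism is called \emph{small} if it has compact support and can be
chosen as uniformly close to the identity as we wish. We often use the fact
that a local diffeomorphism of Euclidean space which is the identity outside a
compact set is a covering, and hence a diffeomorphism.

We begin with a version of the loop lemma of convex integration in which the
loops may take values in a function space. Let $X$ be a manifold, and
$\U\subset X\times\R^k$ an open set with fibres $U_b$, $b\in X$; the case $k=0$
is allowed. For each $b$ let $\D_b\subset C_c^\infty(U_b,\R^l)$ be a set
containing $0$. We assume that the family is open in the following sense: if
$\zeta\in\D_b$ is supported in a compact set $L\subset U_b$, then every
$\zeta'$ supported in $L$ and sufficiently $C^1$-close to $\zeta$ lies in
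$\D_{b'}$ for all $b'$ near $b$. Call $\zeta$ \emph{accessible} if there is a
smooth path $\zeta^\kappa$, $0\leq\kappa\leq1$, from $0$ to $\zeta$ in $\D_b$,
with supports in a fixed compact subset of $U_b$.

\begin{prop}\label{loops}
Let $\phi\in C_c^\infty(\U,\R^l)$, and suppose that for each $b$ the map
$2\phi(b,\cdot)$ is a convex combination of accessible elements of $\D_b$. Then
there is a compactly supported map $\gamma:\R/\Z\times\U\to\R^l$ with
$\gamma(s,b,\cdot)\in\D_b$ for all $s,b$, and $\int_0^1\gamma\,ds=\phi$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the $C^1$ norm on a fibre. For every compact
$\mathcal L\subset\U$ there is, by openness, an $\eps>0$ such that any $\zeta$
supported in a fibre $\mathcal L_b$ with $\|\zeta\|<\eps$ belongs to $\D_b$.
Fix $\eps$ for a compact neighbourhood $\mathcal L$ of $\supp\phi$.

Cover the projection of $\supp\phi$ by finitely many open sets $X_j\ni b_j$
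with the following properties. We have
$2\phi(b_j,\cdot)=\sum_ic_{ji}\zeta_{ji}$, a convex combination of accessible
elements whose paths $\zeta_{ji}^\kappa$ lie in $\D_b$ for all $b\in X_j$.
Moreover, for $b\in X_j$ the map $\phi(b,\cdot)-\phi(b_j,\cdot)$ is supported
in $\mathcal L_b$ and has norm less than $\eps/8$. Take functions
$\rho_j\geq0$, compactly supported in $X_j$, whose sum is at most $1$ and
equals $1$ on the projection of $\supp\phi$.

In $[0,\frac12]$ lay off consecutive intervals $I_{ji}(b)$ of lengths
$\frac12\rho_j(b)c_{ji}$. The sets of pairs $(s,b)$ with $s$ interior to
$I_{ji}(b)$ are open and disjoint. Choose $\kappa_{ji}(s,b)\in[0,1]$, compactly
supported in the corresponding set, and equal to $1$ when $s\in I_{ji}(b)$ is
at distance at least $\eps'$ from both ends. Then
$\gamma_0=\sum\zeta_{ji}^{\kappa_{ji}(s,b)}$ takes values in $\D_b$, and
\[
\phi-\int_0^1\gamma_0\,ds=E_1+E_2,\qquad
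E_1=\sum_j\rho_j(b)\bigl(\phi(b,\cdot)-\phi(b_j,\cdot)\bigr).
\]
Here $E_1$ is supported in $\mathcal L$ and $\|E_1\|<\eps/8$. The term $E_2$ is
supported in a compact set independent of $\eps'$, and $\|E_2\|=O(\eps')$. Take
$\chi_1,\chi_2$ with values in $[0,8]$ and integral $1$, supported in
$(\frac12,\frac34)$ and $(\frac34,1)$ respectively. For small $\eps'$ the map
$\gamma=\gamma_0+\chi_1(s)E_1+\chi_2(s)E_2$ is as required.
\end{proof}

Two vector fields $\Gamma$ and $F$ form an \emph{elementary pair} if they agree
outside a compact subset of an open set $O$ which lies over a chart of $B$, and
which carries coordinates $(t,\theta,q)$, $q\in\R^{2n-1}$, with
$\Gamma(\theta)>0$ and $F(\theta)>0$. We may always shrink $O$ to a smaller
neighbourhood of that compact subset.

\begin{prop}\label{avoid}
Let $(\Gamma,F)$ be an elementary pair. Let $w:O\to\R^n$ be a submersion on
each level set of $t$, and let $S$ be a closed subset of $O$ on which
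$\Gamma(w)\neq0$. Then there is a small diffeomorphism $\Psi$, supported in $O$
and preserving $\theta$, such that at no point of $S$ is $(\Psi_*F)(w)$ a
non-positive multiple of $\Gamma(w)$.
\end{prop}

\begin{proof}
Put $Y=\Gamma/\Gamma(\theta)$ and write $F/F(\theta)=Y+\phi$, identifying
vectors in the $q$-directions with elements of $\R^{2n-1}$. For $z\in O$ let
$\D_z$ consist of all $\zeta\in\R^{2n-1}$ if $z\notin S$. If $z\in S$, let it
consist of those $\zeta$ for which $dw(Y+\zeta)$ is not a non-positive multiple
of $\Gamma(w)$. This is an open family.

For $z\in S$ the complement of $\D_z$ lies in the subspace
$\{\zeta:dw(\zeta)\in\R\,\Gamma(w)\}$, which is proper because $n\geq2$. The
point $0$ of this subspace belongs to $\D_z$. Hence $\D_z$ is open, dense and
connected, and its convex hull is $\R^{2n-1}$. Take $\gamma$ from
Proposition~\ref{loops}, with $k=0$, and set
\[
\Psi(z)=\bigl(t,\theta,q+\eps G(\theta/\eps,z)\bigr),\qquad
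G(s,z)=\int_0^s\bigl(\gamma(s',z)-\phi(z)\bigr)\,ds'.
\]
The function $G$ is periodic in $s$. So for small $\eps$ the map $\Psi$ is
$C^1$-close to the identity on each level set of $(t,\theta)$, and is a
diffeomorphism. It sends $Y+\phi$ to $Y+\gamma(\theta/\eps,z)+O(\eps)$. The
conclusion follows by openness and compactness.
\end{proof}

The first use of this result is to clear the defect away from the zero section.
The argument is related to the compression theorem of Rourke and Sanderson
\cite{RS}.

\begin{prop}\label{zerosection}
Let $(\Gamma,F)$ be an elementary pair with $\Gamma$ second-order. There are a
small diffeomorphism $\Psi$ supported in $O$, and a homotopy from $\Gamma$ to
$\Psi_*F$ which is constant outside a compact subset of $O$, has no zeros in
$O$, and is second-order on a fixed neighbourhood of $N$.
\end{prop}

\begin{proof}
On $S=N\cap O$ we have $\Gamma(y)\neq0$, since $\Gamma(x)=0$ there. After
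applying Proposition~\ref{avoid} with $w=y$, we may assume that the fields
$F_\kappa=(1-\kappa)\Gamma+\kappa F$, $0\leq\kappa\leq1$, satisfy
$v_\kappa(t,x):=F_\kappa(y)|_{y=0}\neq0$ on $S$. They have no zeros in $O$,
because $F_\kappa(\theta)>0$.

The hypersurface $y\cdot v_\kappa(t,x)=0$ contains $S$ and is transverse to
$F_\kappa$ along it. Near $S$ let $u_\kappa$ be the solution of
\[
F_\kappa(u_\kappa)=y-F_\kappa(x)
\]
which vanishes on this hypersurface. It depends smoothly on $\kappa$, and
$u_0=0$. It vanishes near the points of $S$ outside $\supp(F-\Gamma)$, so we
may extend it by zero to a neighbourhood of $N$. Since $u_\kappa=0$ on $N$,
both $u_\kappa$ and $\partial u_\kappa/\partial x$ are $O(|y|)$. Hence, if
$\chi$ is a compactly supported function equal to $1$ near $0$,
\[
\Psi_\kappa(t,x,y)=\bigl(t,x+\chi(y/\eps)u_\kappa,y\bigr)
\]
is a small diffeomorphism for small $\eps$. Near $N$ we have
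$F_\kappa(x+u_\kappa)=y$, so $\Psi_{\kappa*}F_\kappa$ is the required homotopy.
\end{proof}

\section{Concentration and removal of the defect}

We will move the defect along the integral curves of $F$ until it is absorbed
in small disjoint cells. For this we need an arrangement of cells which no line
can avoid, like the scatterers of a billiard with finite horizon.

\begin{prop}\label{forest}
For every $r$ there is a $\Z^n$-periodic, locally finite family of pairwise
disjoint closed rectangular boxes in $\R^n$, each given one of $r$ colours,
such that every segment of length $1$ meets the interior of a box of each
colour.
\end{prop}

\begin{proof}
We add boxes of diameter less than $\frac12$ in $rn$ rounds, one for each
colour $k$ and coordinate $w^i$. In such a round we consider the segments whose
unit direction $v$ satisfies $|v^i|\geq n^{-1/2}$. Modulo $\Z^n$ they form a
compact set.

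Being connected, such a segment has an interior point outside the boxes already
chosen. Take a small box about this point, disjoint from the earlier ones. Make
it so flat in the $i$th direction that the segment, and all segments near it,
cross the interior of each of its slices $w^i=\text{constant}$. Finitely many
of these boxes suffice for all the segments. Select one interior slice from
each, at heights distinct modulo $1$. Thicken the slices slightly, and give
them and their translates the colour $k$.
\end{proof}

Let $a_k\geq0$ be a periodic function which is positive precisely on the
interiors of the boxes of colour $k$. By compactness, its integrals over unit
segments have a positive lower bound.

\begin{prop}\label{transport}
Over a chart let $w=y+\lambda x$, with $\lambda$ constant. Suppose that the
defect of $F$ is $\sum_{k=1}^r\phi_ke_k$, where the $e_k\in\R^n$ are constant
and $\phi_k$ is compactly supported in an open set $O_k$ on which $F(w)\neq0$.
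For small $\delta>0$ there is a diffeomorphism $\Psi$, compactly supported in
$\bigcup O_k$ and tending uniformly to the identity as $\delta\to0$, such that
$\Psi_*F$ has defect $\sum\psi_ke_k$. Here $\psi_k$ is compactly supported in
$O_k$, and on its support $w/\delta$ lies in a box of colour $k$.
\end{prop}

\begin{proof}
Let $\Fl_\tau$ be the local flow of $F$, and put
\[
\alpha_k(z,\tau)=\frac1\delta\int_0^\tau
a_k\bigl(w(\Fl_{-\tau'}z)/\delta\bigr)\,d\tau'.
\]
On a compact neighbourhood of $\supp\phi_k$ in $O_k$ the vector $v=F(w)$ is
bounded, and bounded away from zero. There
$w(\Fl_{-\tau}z)=w(z)-\tau v(z)+O(\tau^2)$. So there are constants $c,c'>0$
such that $\alpha_k(z,c\delta)\geq c'$ on this neighbourhood for all small
$\delta$. Choose a function $\sigma$ with $\sigma(0)=1$ and $\sigma=0$ on
$[c',\infty)$. On the neighbourhood define
\[
u_k(z)=\int_0^{c\delta}\exp(-\lambda\tau)\,\sigma(\alpha_k(z,\tau))\,
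\phi_k(\Fl_{-\tau}z)\,d\tau .
\]
It is supported within $O(\delta)$ of $\supp\phi_k$, and we extend it by zero.
Differentiating along an integral curve gives
$F(u_k)+\lambda u_k=\phi_k-\tilde\psi_k$, where
\[
\tilde\psi_k(z)=-\frac{a_k(w(z)/\delta)}{\delta}\int_0^{c\delta}
\exp(-\lambda\tau)\,\sigma'(\alpha_k(z,\tau))\,\phi_k(\Fl_{-\tau}z)\,d\tau .
\]

Now use $(t,x,w)$ as coordinates. We have
$\partial(w\circ\Fl_{-\tau})/\partial x=O(\tau)$, so that
$\partial\alpha_k/\partial x=O(1)$ for $\tau\leq c\delta$. Hence $u_k$ and
$\partial u_k/\partial x$ are $O(\delta)$. With $u=-\sum u_ke_k$, the map
$\Psi(t,x,w)=(t,x+u,w)$ is therefore a diffeomorphism for small $\delta$. It
replaces $y$ by $y-\lambda u$. The defect of $\Psi_*F$ at $\Psi(z)$ is thus
\[
F(x+u)-(y-\lambda u)=\sum\phi_ke_k+F(u)+\lambda u=\sum\tilde\psi_ke_k .
\]
As $\Psi$ preserves $w$, the functions $\psi_k=\tilde\psi_k\circ\Psi^{-1}$ have
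the stated supports.
\end{proof}

There is a simpler \emph{time-dependent variant}, valid when
$\bar F=\partial/\partial t^1$ over the chart. Take $w=y$, and replace
$a_k(w/\delta)$ by $a_k(t^1/\delta)$, where the $a_k$ are now non-negative,
non-zero periodic functions of one variable with disjoint supports. Then
$\alpha_k$ does not depend on $x$, and the proof goes through with no
assumption on $F(w)$. The $\psi_k$ are supported over disjoint subsets of $T$.

Removing the defect from a cell will require large displacements along the
fibres, which we have to control. Fix a Riemannian metric on $Q$, and write
$|z|$ for the length of the tangent vector represented by $z\in M$. Fix also a
complete Riemannian metric on $B$. A diffeomorphism $\Psi$ is
\emph{$\eta$-outward} if
\[
\dist(\pi\Psi(z),\pi(z))\leq\eta\quad\text{and}\quad|\Psi(z)|\geq|z|-\eta
\qquad\text{for all }z.
\]
These constants add under composition.

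Let $U$ be an open subset of a fibre of $\pi$. An \emph{$\eta$-route} in $U$
with direction $e$ is a properly embedded half-line which stays at a positive
distance from the complement of $U$, which ends in a straight ray with
direction $e$, and along which $|y|$ never drops more than $\eta$ below an
earlier value.

\begin{prop}\label{removal}
Over a chart let $e\neq0$ be a constant vector, and $\xi$ a constant linear
form with $\xi(e)=0$. Let $\U\subset\{\xi(y)>0\}$ be open, with fibres $U_b$,
and let $\psi\in C_c^\infty(\U)$. Suppose that from each point $(b,y_0)$ of
$\supp\psi$ there start $\eta$-routes in $U_b$ with directions $e$ and $-e$.
Then there is a compact set $L\subset\U$ with the following property: every
vector field with defect $\psi e$ is carried to a second-order field by some
$2\eta$-outward diffeomorphism supported in $L$.
\end{prop}

\begin{proof}
After a linear change of coordinates $\xi(y)=y^1$, and $e$ is the second basis
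vector. The map
\[
p(y)=(1/y^1,\,y^2/y^1,\ldots,y^n/y^1)
\]
is a diffeomorphism of the half-space $y^1>0$, and $p(y+ce)=p(y)+ce/y^1$. Let
$\D_b$ be the set of maps $p\circ g-p$, where $g$ is a compactly supported
diffeomorphism of $U_b$ with $|g(y)|>|y|-2\eta$ for all $y$. This is an open
family. We first verify the hypothesis of Proposition~\ref{loops} for
$\phi=\psi e/y^1$.

Fix $b$, and let $\A$ be the convex hull of the accessible elements. For each
compact subset of $U_b$ it contains all $C^1$-small maps supported there. So it
is a neighbourhood of $0$ in the space of test functions
$C_c^\infty(U_b,\R^n)$. If $2\phi(b,\cdot)\notin\A$, the Hahn--Banach theorem
gives a continuous linear functional $\ell$ with $\ell\leq1$ on $\A$ and
$\ell(2\phi(b,\cdot))\geq1$. We show that each $y_0\in\supp\psi(b,\cdot)$ has a
neighbourhood such that $\ell(fe)=0$ for all test functions $f$ supported in
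it. By a partition of unity this is a contradiction.

Consider a route from $y_0$ which ends in the ray $y_*+Re$, $R\geq0$. Let
$\beta$ be a small ball centred at $y_0$. Given $R$, form an isotopy in two
stages. The first is supported in a slightly larger ball and contracts $\beta$
towards $y_0$. The second pushes points forward in a thin tube about the route,
until $y_0$ reaches $y_*+Re$. Let $g$ be the resulting diffeomorphism, and put
$g_a(y)=g(y-a)+a$. There is an $\eps>0$, independent of $R$, such that
$p\circ g_a-p$ is accessible whenever $|a|$ and the radius of $\beta$ are less
than $\eps$ and the tube is thin enough.

Let $\rho\geq0$ be supported in $|a|<\eps$ and have integral $1$. Then $\ell$
is at most $1$ on the average
\[
\int\rho(a)\bigl(p(g_a(y))-p(y)\bigr)\,da
=\int\rho(y-v)\bigl(p(y+g(v)-v)-p(y)\bigr)\,dv .
\]
Keeping $R$ and $\beta$ fixed, let the larger ball shrink to $\beta$, the tube
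become thinner, and the contraction stronger. Then $g(v)$ converges boundedly
and almost everywhere, to $y_*+Re$ on $\beta$ and to $v$ elsewhere. The
right-hand side may be differentiated with respect to $y$ under the integral
sign. It therefore converges, as a test function, to
\[
\int_\beta\rho(y-v)\bigl(p(y+y_*-v)-p(y)\bigr)\,dv
+Re\int_\beta\frac{\rho(y-v)}{y^1+y_*^1-v^1}\,dv .
\]
Since $R$ is arbitrary, $\ell$ is non-positive on the coefficient of $R$.
Divide by the volume of $\beta$ and let $\beta$ shrink to $y_0$. We obtain
$\ell(fe)\leq0$ for $f=\rho(y-y_0)/(y^1+y_*^1-y_0^1)$, and hence for every
non-negative $f$ supported near $y_0$. The route with direction $-e$ gives the
opposite inequality. Every test function near $y_0$ is a difference of
non-negative ones, so the claim follows.

Proposition~\ref{loops} now provides diffeomorphisms $g(s,b,\cdot)$ of $U_b$,
periodic in $s$ and equal to the identity outside a compact set $L\subset\U$,
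such that
\[
\int_0^1p\circ g\,ds=p\circ h,\qquad h=y+\psi e .
\]
We may suppose that $L\supset\supp\psi$. The last identity says that
$(h-g)/g^1$ has mean zero, so that
\[
G(s,t,x,y)=\int_0^s\frac{h-g}{g^1}\,ds'
\]
is periodic in $s$. Define
\[
\Phi(t,x,y)=\bigl(t,\,x+\eps G(x^1/\eps,t,x,y),\,y\bigr).
\]
Its Jacobian determinant is $1+\partial_sG^1+O(\eps)=h^1/g^1+O(\eps)$. So for
small $\eps$ it is a diffeomorphism, supported in $L$.

Let $F$ have defect $\psi e$. The $x$-component $g_\eps$ of $\Phi^*F$ is
determined by
\begin{equation}\label{pull}
\bigl(I+\partial_sG\otimes dx^1+\eps\,\partial_xG\bigr)g_\eps
=h\circ\Phi-\eps\,\partial_yG\,\bigl(F(y)\circ\Phi\bigr).
\end{equation}
Regard $s=x^1/\eps$ as an independent variable. Then $g_\eps$ is a smooth
function of $(\eps,s,t,x,y)$ which equals $y$ outside $L$, and at $\eps=0$ it
equals $g$. Hence for small $\eps$ it is a diffeomorphism in $y$, for every
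$(s,t,x)$. So $\Lambda(t,x,y)=(t,x,g_\eps)$ is a diffeomorphism, and by
construction $\Lambda_*\Phi^*F$ is second-order. The map
$\Lambda\circ\Phi^{-1}$ is supported in $L$, and it is $2\eta$-outward for
small $\eps$. Only the choice of $\eps$ depended on $F(y)$.
\end{proof}

This result also has a \emph{time-dependent variant}, for
$\bar F=\partial/\partial t^1$, in which $\xi$ is omitted and $\U$ is any open
set over the chart. Take $p$ to be the identity and $\phi=\psi e$. The
denominators in the first part of the proof then disappear. Put
$G=\int_0^s(h-g)\,ds'$, and use $t^1/\eps$ in place of $x^1/\eps$. The
left-hand side of (\ref{pull}) becomes
$(I+\eps\,\partial_xG)g_\eps+\partial_sG+\eps\,\partial_{t^1}G$, and once more
$g_0=g$.

\section{Global transformations}

We will construct the global diffeomorphism as a limit of compactly supported
ones. Since these push points far out along the fibres, some care is needed to
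make them converge.

Call $P\subset M$ \emph{solid} if, together with a point $z$, it contains every
$z'$ in the same fibre with $|z'|\leq|z|$. Write $\hat K$ for the smallest
solid set containing $K$; it is compact if $K$ is. A pair $(K,W)$ is
\emph{separated} if $K$ is compact, $W$ is closed, and
$\hat K\cap W=\emptyset$.

If $P$ is compact and solid, so are its neighbourhoods
\[
\{z:\dist(\pi(z),\pi(z'))\leq\eta\text{ and }|z|\leq|z'|+\eta
\text{ for some }z'\in P\},
\]
and they decrease to $P$ as $\eta\to0$. This has two consequences. A closed set
disjoint from $P$ remains so after any $\eta$-outward diffeomorphism, if $\eta$
is small enough. Also, a separated pair remains separated after a sufficiently
small diffeomorphism.

From now on $\bar F$ is arbitrary.

\begin{prop}\label{compact}
Let $F_\kappa$, $0\leq\kappa\leq1$, be a homotopy with $F_0$ second-order,
constant outside a compact set $C$ on which no $F_\kappa$ vanishes. Let $P$ be
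a closed solid set disjoint from $C$, let $(K,W)$ be separated, and let
$\eta>0$. Then there is a compactly supported $\eta$-outward diffeomorphism
$\Psi$, equal to the identity near $P$, such that $\Psi_*F_1$ is second-order
and $(\Psi(K),\Psi(W))$ is separated.
\end{prop}

\begin{proof}
In the first four steps $\bar F=0$. After applying a diffeomorphism we keep the
same letters for the transformed objects. Call the homotopy \emph{special} if
all the $F_\kappa$ are second-order on a fixed neighbourhood of $N$. For
special homotopies we will show that $\Psi$ can also be taken to be the
identity near $N$.

\smallskip
1.\ \emph{Reduction to elementary pairs.} Choose an integer $m$, and a finite
cover of $C$ by small coordinate neighbourhoods, with the following property.
For each neighbourhood and each interval $[i/m,(i+1)/m]$ there is a coordinate
$\theta$, taken with a suitable sign, such that $F_\kappa(\theta)>0$ there for
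all $\kappa$ in the interval. Take subordinate functions $\rho_j\geq0$ whose
sum is at most $1$ and equals $1$ on $C$. The fields
\[
z\mapsto F_{\kappa(z)}(z),\qquad\kappa=(i+\rho_1+\cdots+\rho_j)/m,
\]
form a finite chain from $F_0$ to $F_1$. Consecutive members form elementary
pairs and differ only within $C$. If the homotopy is special, all members are
second-order near $N$.

Suppose the result is known for elementary pairs. Apply it to the first pair,
transform the rest of the chain, and continue. If the outward constants are
small enough, the later pairs still lie over charts and so remain elementary.
They still agree near $P$, and in the special case they remain second-order
near $N$. So it is enough to treat an elementary pair $(\Gamma,F)$ with
$\Gamma$ second-order. This reduction holds separately for special homotopies,
and for $K=\emptyset$.

\smallskip
2.\ \emph{Special pairs with $K=\emptyset$.} We set up this step for general
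$K$, for use in the next one. Let $F$ be second-order near $N$. Replace
$\Gamma$ by $\Gamma+\chi(F-\Gamma)$, where $\chi$ takes values in $[0,1]$,
equals $1$ near $N$, and is supported where $F$ is second-order. The two fields
now agree near $N$. So we may assume that $N\subset P$, and that the closure of
$O$ is compact, lies over the chart, and misses $P$.

For large $\lambda$ the function $w=y+\lambda x$ satisfies
$\Gamma(w)=\Gamma(y)+\lambda y\neq0$ on $O$. By Proposition~\ref{avoid}, with
$S=O$, we may assume that $F(w)\neq0$ on $O$.

Choose compact solid sets $P_1,P_2$ with $\hat K$ interior to $P_1$, with $P_1$
interior to $P_2$, and with $P_2\cap W=\emptyset$. If $K$ is empty, take both
to be empty. Near a point with fibre coordinate $y_0\neq0$ we may expand the
defect in a basis of $\R^n$ none of whose members is parallel to $y_0$. By a
partition of unity, the defect can therefore be written as
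$\sum_{k=1}^r\phi_ke_k$, with $\phi_k$ compactly supported in an open set
$O_k\subset O$, in such a way that
\begin{itemize}
\item there is a linear form $\xi_k$ with $\xi_k(e_k)=0$ and $\xi_k(y)>0$ on
the closure of $O_k$;
\item either the closure of $O_k$ misses $P_1$, in which case we call $k$
\emph{outer}, or else $O_k\subset P_2$, and we call $k$ \emph{inner}.
\end{itemize}
Now choose $\eta'$ with $r\eta'$ sufficiently small, and then apply
Proposition~\ref{transport} with $\delta$ sufficiently small. The defect
becomes $\sum\psi_ke_k$.

Let $\mathcal O_k$ be the set over the chart where $w/\delta$ lies in one of
the finitely many boxes, of colours other than $k$, which meet $w(O)/\delta$.
It contains $\supp\psi_l$ for $l\neq k$, and it misses $\supp\psi_k$. Put
\[
\U_k=\{z:\pi(z)\in\pi(O_k),\ \xi_k(y)>0\}\setminus(P\cup\mathcal O_k),
\]
and remove $P_1$ from $\U_k$ as well if $k$ is outer.

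We check that routes exist from each $(b,y_0)\in\supp\psi_k$. Let
$e=\pm e_k$. In the plane of $y_0$ and $e$, follow the circle $|y|=|y_0|$
towards $e$ until the inner product of $y$ and $e$ is non-negative. Then
continue along the ray with direction $e$, smoothing the junction. Along this
path $|y|$ does not decrease, apart from an arbitrarily small error. The path
keeps a distance from $\{\xi_k=0\}$, from $P$, and in the outer case from
$P_1$, which is bounded below independently of $\delta$.

In the fibre, $\mathcal O_k$ consists of finitely many disjoint boxes of
diameter $O(\delta)$. There is a diffeomorphism $\nu$, supported in small
disjoint neighbourhoods of these boxes and fixing $y_0$, which shrinks each box
off the path. The image of the path under $\nu^{-1}$ avoids $\mathcal O_k$ and
is within $O(\delta)$ of the path. For small $\delta$ it is an $\eta'$-route.

Thus Proposition~\ref{removal} applies to $\psi_ke_k$ and $\U_k$, and gives a
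compact set $L_k\subset\U_k$. Apply it to the field
$F-\sum_{l\neq k}\psi_le_l^i\,\partial/\partial x^i$. The resulting
diffeomorphism is the identity near $P$ and near the supports of the other
$\psi_l$. So it removes the $k$th term from the defect of $F$, and leaves the
other terms as they were. Removing the terms one after another proves the
result for $K=\emptyset$. By Step~1 it then holds for all special homotopies
with $K=\emptyset$.

\smallskip
3.\ \emph{Special pairs in general.} Proceed as in Step~2, but remove only the
outer terms. This does not move $K$, and it keeps $W$ away from $P_2$ because
$r\eta'$ is small. Let $L$ be the union of the $L_k$ for inner $k$. Before
removing the inner terms we push $W$ out of $\hat L$.

For inner $k$ we have $O_k\subset P_2\setminus P$. Hence over $\pi(L)$ the
fibres of $P_2$ contain those of $P$ and $N$. So the compact set $W\cap\hat L$
misses the closed solid set $P'=P\cup P_2$, and so do the outward radial rays
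from its points. Let $\Delta=y^i\partial/\partial y^i$. Let $\chi\geq0$ be
compactly supported over the chart and away from $P'$, and positive on the
parts of these rays which lie in $\hat L$. After multiplying $\chi$ by a large
constant, the flow $\Theta_\kappa$ of $\chi\Delta$ satisfies
$\Theta_1(W)\cap(\hat L\cup P_2)=\emptyset$. Note that $\Theta_1$ is
$0$-outward.

Let $\Gamma'$ be the second-order field obtained by subtracting the remaining
defect from $F$. The homotopy $\Theta_{\kappa*}\Gamma'$ is special. It is
constant outside $\supp\chi$, where it has no zeros, since the zeros of
$\Gamma'$ lie in $N$. By Step~2 there is a diffeomorphism $\Psi'$, equal to the
identity near $P'$ and with arbitrarily small outward constant, such that
$(\Psi'\Theta_1)_*\Gamma'$ is second-order. We may suppose that
$\Psi'\Theta_1(W)$ still misses $\hat L\cup P_2$.

The map $\Psi'\Theta_1$ does not alter the remaining defect, which is supported
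in $P_2$. The sets $L_k$ depend only on that defect and on the $\U_k$. So we
can now remove the inner terms by diffeomorphisms supported in $L$. These fix
$W$ and send $K$ into $K\cup L$. The final pair is therefore separated. By
Step~1 the result holds for all special homotopies.

\smallskip
4.\ \emph{The case $\bar F=0$.} Given an elementary pair, shrink $O$ so that it
misses $P$. Proposition~\ref{zerosection} replaces the pair, after a small
diffeomorphism, by a special homotopy. Step~3 applies to this, and Step~1
completes the proof in this case.

\smallskip
5.\ \emph{The case where $\bar F$ does not vanish on the projection of $C$.}
Use charts in which $\bar F=\partial/\partial t^1$. As in Step~1, but with no
need for $\theta$, we reduce to two fields which differ only in a compact set
over such a chart.

Steps~2 and~3 then apply with the time-dependent variants of
Propositions~\ref{transport} and~\ref{removal}, and with the following
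simplifications. We do not modify $\Gamma$, add $N$ to $P$, or use
Proposition~\ref{avoid}. The $e_k$ are coordinate vectors, and there are no
forms $\xi_k$. The set $\mathcal O_k$ is the union of the supports of the
functions $a_l(t^1/\delta)$, $l\neq k$, so the paths of Step~2 need no detours.
They may lie in any plane containing $y_0$ and $e$. In Step~3 the homotopy
$\Theta_{\kappa*}\Gamma'$ is supported over the chart, so it is covered by the
present case with $K=\emptyset$.

\smallskip
6.\ \emph{The general case.} Let $T_0$ be the zero set of $\bar F$, and write
$F_\kappa=\bar F+X_\kappa$. Choose a function $\chi:T\to[0,1]$, equal to $1$ on
$T_0$, such that no $X_\kappa$ vanishes on the part of $C$ over $\supp\chi$.
Apply Step~4 to the homotopy $X_{\kappa\chi}$, and transform $F_1$ by the
resulting diffeomorphism. The defect $\phi$ of the new $F_1$ has compact
support disjoint from $P$, and it vanishes over $T_0$.

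Let $\chi':T\to[0,1]$ be equal to $1$ near $T_0$ and supported sufficiently
close to it. Then $(t,x,y)\mapsto(t,x,y+\chi'\phi)$ is $C^1$-close to the
identity on each fibre, and so is a small diffeomorphism. It makes $F_1$
second-order over a neighbourhood of $T_0$. The field now differs from a
second-order one only in a compact set, disjoint from $P$, over which
$\bar F\neq0$. Step~5 applies to the linear homotopy between the two.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\dim Q\geq2$. Let $F$ be a vector field on $M=T\times T(Q)$ which projects
to a vector field $\bar F$ on $T$, and let $Z$ be the zero set of $F$. Suppose
that there is a homotopy from a second-order field to $F$, through fields
projecting to $\bar F$, which is constant on a neighbourhood of $Z$ and has no
zeros outside $Z$. Then there is a diffeomorphism $\Psi$ of $M$, preserving the
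projection to $T$ and equal to the identity near $Z$, such that
\[
\Psi_*F=\bar F+y^i\frac{\partial}{\partial x^i}
+f^i(t,x,y)\frac{\partial}{\partial y^i}.
\]
\end{thm}

\begin{proof}
Let $F_\kappa$ be the homotopy. For a function $\chi:M\to[0,1]$ write $F_\chi$
for the field $z\mapsto F_{\chi(z)}(z)$. The set $Z$ lies in $N$, so it is
closed and solid. Let $D_1\subset D_2\subset\cdots$ be compact sets whose
interiors cover $M$.

We construct compactly supported diffeomorphisms $\Psi_j$, equal to the
identity near $Z$, compactly supported functions $\chi_j$, and increasing
compact solid sets $P_j$, such that
\begin{itemize}
\item $\Psi_{j*}F_{\chi_j}$ is second-order, and $\chi_j=1$ near
$\Psi_j^{-1}(P_j)$;
\item for $j\geq1$, both $P_j$ and $\Psi_j^{-1}(P_j)$ contain $D_j$;
\item $\Psi_{j+1}=\Psi_j$ on $\Psi_j^{-1}(P_j)$.
\end{itemize}
We start with the identity, $\chi_0=0$ and $P_0=\emptyset$.

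Given the data for $j$, let $K$ be a compact solid set containing $D_{j+1}$,
$P_j$ and the support of $\Psi_j$. Let $W$ be the complement of a relatively
compact open neighbourhood of $K$. Then $\Psi_j$ preserves $K$ and $W$. Choose
$\chi_{j+1}$ equal to $1$ near the closure of $M\setminus W$.

The homotopy $\Psi_{j*}F_{(1-\kappa)\chi_j+\kappa\chi_{j+1}}$ is constant
outside a compact set which is disjoint from $P_j\cup Z$ and on which it has no
zeros. Apply Proposition~\ref{compact} with $P=P_j\cup Z$ and the pair $(K,W)$.
Take $\eta$ so small that the resulting diffeomorphism $\Xi$ satisfies
$\Xi(W)\cap K=\emptyset$. Put
\[
\Psi_{j+1}=\Xi\circ\Psi_j,\qquad P_{j+1}=K\cup\widehat{\Xi(K)}.
\]
Then $P_{j+1}$ misses $\Xi(W)$, so that
$K\subset\Psi_{j+1}^{-1}(P_{j+1})\subset M\setminus W$. All the conditions now
hold for $j+1$.

On every compact set both $\Psi_j$ and $\Psi_j^{-1}$ are eventually independent
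of $j$. So they converge to a diffeomorphism $\Psi$ and its inverse. On the
interior of $P_j$ we have $\Psi_*F=\Psi_{j*}F_{\chi_j}$, which is second-order.
\end{proof}

The image of the vertical distribution under $\Psi^{-1}$ is an involutive
distribution $\V$ of the kind postulated in \cite{MC}. The two cases of their
local theorem correspond to $\bar F=0$ and to $\bar F$ nowhere zero. In the
second of these a linear homotopy has no zeros, and we obtain the following.

\begin{cor}\label{timedep}
If $\dim Q\geq2$ and $\bar F$ has no zeros, then every vector field on
$T\times T(Q)$ projecting to $\bar F$ is conjugate to a second-order field. In
particular, every time-periodic system on $T(Q)$ is transformed into a
time-periodic second-order system by a change of variables with the same
period.
\end{cor}

\section{Vector fields with isolated zeros}

From now on $T$ is a point. At a zero of a second-order field the linearization
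$A$ sends $\partial/\partial y^i$ to $\partial/\partial x^i$ modulo vertical
vectors. We give $T(Q)$ the orientation defined by the frames
\[
(\partial/\partial y^1,\ldots,\partial/\partial y^n,
\partial/\partial x^1,\ldots,\partial/\partial x^n).
\]
Then the function
\[
D(v_1,\ldots,v_n)=\det(v_1,\ldots,v_n,Av_1,\ldots,Av_n)
\]
takes a positive value. We first determine which endomorphisms have this
property.

\begin{prop}\label{linear}
Let $A$ be an endomorphism of $\R^{2n}$, $n\geq2$. Then $D$ is not identically
zero if and only if every real eigenvalue of $A$ has geometric multiplicity at
most $n$. In that case $D$ fails to change sign if and only if $(A-a)^2=-b^2$
for some real numbers $a$ and $b$.
\end{prop}

\begin{proof}
For any subspace $V$ and real $\mu$ we have $V+AV=V+(A-\mu)V$. So $D\neq0$
requires $\rank(A-\mu)\geq n$.

Conversely, let $k$ be maximal such that $\dim(V+AV)=2k$ for some
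$k$-dimensional $V$, and suppose that $k<n$. Such subspaces form an open set.
Choose one in general position with respect to $\im(A-\mu)$ for each real
eigenvalue $\mu$, and put $E=V+AV$. By maximality, $v$ and $Av$ are dependent
modulo $E$ for every $v$. As $E$ has codimension at least $2$, it follows that
$\im(A-\mu)\subset E$ for a single $\mu$, which must be an eigenvalue. Then
$E=V+\im(A-\mu)$, and general position gives $\rank(A-\mu)=k<n$.

Next suppose that $D$ does not change sign, and that $D(v_1,\ldots,v_n)\neq0$.
Let $E_j$ be the span of the $v_i$ and $Av_i$ with $i\neq j$. As a function of
its $j$th argument, $D$ is $\omega(v,Av)$, where $\omega$ is an area form on
$\R^{2n}/E_j$. This quadratic form is semidefinite and vanishes on $E_j$, so
$E_j$ lies in its kernel. That is, $\omega(v,Av')=0$ for all $v$ and all
$v'\in E_j$, which means that $E_j$ is invariant under $A$.

The span of $v_1$ and $Av_1$ is the intersection of the $E_j$ with $j\neq1$, so
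it is invariant too. Since $v_1$ may vary in an open set, the minimal
polynomial of $A$ is quadratic. If its roots were real and distinct,
$\omega(v,Av)$ would be indefinite on this plane. Hence $(A-a)^2=-b^2$.

Finally, suppose that this relation holds. We may take $a=0$. If $b\neq0$ then
$A/b$ is a complex structure, and $D$ is a constant times the squared modulus
of the complex determinant of the $v_i$. If $b=0$ then $\ker A=\im A$, and $D$
is a constant times the squared determinant of the $v_i$ modulo $\ker A$.
\end{proof}

Call a zero \emph{handed} if $D$ is not identically zero there and does not
change sign. A handed zero determines an orientation, namely that of the bases
$(v_1,\ldots,v_n,Av_1,\ldots,Av_n)$.

\begin{thm}\label{isolated}
Let $Q$ be connected, of dimension $n\geq2$, and let $F$ be a vector field on
$T(Q)$ with isolated zeros. There is an orientation-preserving diffeomorphism
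of $T(Q)$ carrying $F$ to a second-order field if and only if the following
hold.
\begin{enumerate}
\item At each zero, every real eigenvalue of the linearization has geometric
multiplicity at most $n$.
\item Each handed zero determines the given orientation of $T(Q)$.
\item If $Q$ is compact, the zeros are finite in number and the sum of their
indices is the Euler characteristic $\chi(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{linear}, the first two conditions say that $D$ takes a
positive value at each zero. We have seen that this is necessary.

The restriction of a second-order field to $N$ is the vertical lift of a vector
field $f_0$ on $Q$, and the two have the same zeros. Near an isolated zero the
homotopy $(y,f(x,\kappa y))$ shows that the index of the second-order field is
$(-1)^n$ times that of $f_0$. For compact $Q$ we have $(-1)^n\chi(Q)=\chi(Q)$,
so the third condition follows from the Poincar\'e--Hopf theorem.

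Conversely, assume the three conditions. At each zero $z_j$ choose $v_i$ with
$D>0$. Choose local functions $x=(x^1,\ldots,x^n)$ whose differentials at $z_j$
have the span of the $v_i$ as common kernel. At $z_j$ we have
$d(F(x))=dx\circ A$. So $(x,F(x))$ are positively oriented coordinates near
$z_j$, and in them $F$ is second-order.

Choose a locally finite family of disjoint closed coordinate balls
$B_j\subset Q$, with centres $q_j$ such that the points $(q_j,0)$ are not zeros
of $F$. This is possible because there are only finitely many zeros when $Q$ is
compact. The coordinates just found identify a neighbourhood of $z_j$ with one
of $(q_j,0)$.

Since $n\geq2$, the manifold $T(Q)$ is exhausted by compact sets with connected
complements. So we can join $z_j$ to $(q_j,0)$ by a locally finite family of
arcs, which by general position are embedded and disjoint. Two
orientation-preserving embeddings of a closed ball in a connected oriented
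manifold differ by a compactly supported diffeomorphism \cite[Chapter~8]{Hi}.
Applying this in disjoint neighbourhoods of the arcs, we extend the local
identifications to an orientation-preserving diffeomorphism of $T(Q)$. We may
thus assume that $F$ is second-order near its zeros $(q_j,0)$.

After shrinking the $B_j$, the field $F$ defines $f_0$ on $\bigcup B_j$. The
only obstruction to extending $f_0$ to $Q$ without further zeros lies in
$H^n(Q,\bigcup B_j)\cong H^n(Q)$, with coefficients in the orientation system
\cite[Part~III]{St}. This group is zero if $Q$ is not compact. If $Q$ is
compact, the obstruction is the difference between $\chi(Q)$ and the sum of the
indices of $f_0$, which vanishes by the third condition. Add the vertical lift
of the extended $f_0$ to a spray, and patch the result with $F$ near the zeros.
This gives a second-order field $\Gamma$ which agrees with $F$ on small balls
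about the zeros and has no other zeros.

The obstructions to a homotopy from $\Gamma$ to $F$, constant on these balls
and without further zeros, lie in the $k$th cohomology groups of $T(Q)$
relative to the balls, with local coefficients $\pi_k(S^{2n-1})$. The
coefficients vanish for $k<2n-1$. For $k\geq2n-1$ the groups are those of $Q$,
and they vanish because $2n-1>n$. So Theorem~\ref{main} applies. The
diffeomorphism it provides is a limit of compactly supported ones which
stabilize on compact sets, and so it preserves orientation.
\end{proof}

On Euclidean space either orientation may be used, and the third condition is
absent.

\begin{cor}\label{euclid}
A vector field on $\R^{2n}$, $n\geq2$, with isolated zeros is globally
conjugate to a system $\ddot x=f(x,\dot x)$ on $\R^n$ if and only if no
linearization at a zero has a real eigenspace of dimension greater than $n$,
and all handed zeros determine the same orientation. This is the case, in
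particular, if there are no zeros, or if the eigenvalues at each zero are
simple.
\end{cor}

\section{Some illustrative examples}

Supplement the Lorenz system, with its classical parameter values, by the
equation $\dot u=-u$. The resulting field on $\R^4$ has three zeros. At each of
them the Lorenz block has three distinct eigenvalues, so no eigenspace has
dimension greater than $2$ and the minimal polynomial is not quadratic. By
Corollary~\ref{euclid} the system is, after a global change of coordinates,
Newton's equation for a particle in the plane under a velocity-dependent force.

The condition on handed zeros is a global obstruction in every dimension. The
Hamiltonian $H=u\exp(-(u^2+v^2)/2)$ on the plane has just two critical points,
$(\pm1,0)$. The linearizations there are opposite to one another, and each has
square $-\omega_0^2$, where $\omega_0^2=2\exp(-1)$. Take the product of this
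system with $n-1\geq1$ harmonic oscillators of frequency $\omega>0$. If
$\omega=\omega_0$, the two zeros are handed and determine opposite
orientations. The field is then of second-order type near every point, but not
globally. For any other $\omega$ neither zero is handed, and the field is
globally of second-order type.

Finally, the assumption $n\geq2$ cannot be dropped. On $T(S^1)=S^1\times\R$
consider
\[
F=\cos y\,\frac{\partial}{\partial x}+\sin y\,\frac{\partial}{\partial y}.
\]
It is homotopic, through fields without zeros, to
$y\,\partial/\partial x+\partial/\partial y$, and it satisfies the three
conditions of Theorem~\ref{isolated}. Its closed orbits $y=k\pi$ go round the
cylinder in alternating directions. But a second-order field without zeros
crosses the zero section in only one direction. So each of its closed orbits
lies on one side of the zero section, and that side determines the direction in
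which the orbit is traversed. As one moves along the cylinder this direction
can change at most once. Hence $F$ is not of second-order type.

\end{document}
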